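\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\ddp}{\frac{\mathrm{d}}{\mathrm{d}p}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Sharp Thresholds and Circuit Lower Bounds]{Sharp Thresholds and Circuit
Lower Bounds:\\ from one determinant to every bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gamarnik, Mossel and
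Zadik that a Boolean circuit with a sharp threshold must be deep or large. The
proof approximates the circuit by a polynomial over $\F_2$, compares two
independent inputs, and expands one determinant. It needs no switching lemma,
no Fourier analysis and no debiasing layer, and it treats all locations of the
threshold at once.

The same argument strengthens the theorem in three ways.
\begin{itemize}
\item[(a)] (Gates) The circuit may contain parity gates.
\item[(b)] (Bias) The side conditions on the threshold and the window
disappear, as does the logarithmic loss for thresholds near $0$ or $1$.
\item[(c)] (Depth) The exponent $d+3$ for circuits of depth $d$ becomes $d$,
and one more step gives the optimal exponent $d-1$.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Circuits of bounded depth are among the few models of computation for which
exponential lower bounds are known. Two classical methods give such bounds:
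random restrictions, through H\aa stad's switching lemma \cite{Has}, and
approximation by polynomials, due to Razborov \cite{Raz} and Smolensky
\cite{Smo87}.

Threshold phenomena come from the study of random structures. One evaluates a
Boolean function $f$ on $N$ independent bits of bias $p$ and follows its mean
$\E_pf$ as $p$ varies. For many functions, such as the satisfiability of a
2-SAT formula, the mean changes by a constant while $p$ crosses a narrow window
$[(1-\epsilon)p_c,(1+\epsilon)p_c]$. This is called a \emph{sharp threshold}.

Following a suggestion of Kalai and Safra \cite{KS}, Gamarnik, Mossel and Zadik
\cite{GMZ} proved that small circuits of bounded depth have no very sharp
thresholds, even when $p_c$ tends to $0$ or $1$. In this work we give an
elementary proof of their theorem, in the following stronger form.

\begin{theorem}[Informal version of Theorem \ref{thm:main}]
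If a circuit of depth $d$ and size $s$ on $N$ bits has a sharp threshold at
$p_c$ with window size $\epsilon$, then $(1-p_c)/\epsilon$ is at most a
constant times $\ceil{\log(Ns)}^d$.
\end{theorem}

The proof in \cite{GMZ} first negates the inputs if $p_c>1/2$. It then adds a
debiasing layer that moves the threshold to a constant bias, and tracks the
effect of this layer on the window. Next it bounds the slope of $p\mapsto\E_p f$
by the total influence. Finally it bounds the total influence by the biased
version \cite{FJS} of the Linial--Mansour--Nisan theorem \cite{LMN}. One can
shorten this route by using a random restriction in place of the layer and
quoting Boppana's bound on the total influence \cite{Bop}. In both versions the
difficulty lies in the quoted theorem, which rests on the switching lemma.

We bound the slope directly. Up to the factor $p(1-p)$, the slope is the
covariance of the output with the Hamming weight of the input. Replacing the
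circuit by Razborov's polynomial changes this covariance by at most $1$. We
then compare the input with an independent copy. Whatever $p$ is, the input is
uniform on the coordinates where the two copies differ. It remains to see that
the support of a polynomial of degree $D$ on an $m$-dimensional cube has mean
weight within $D/2$ of $m/2$, and this follows from one nonzero term of a
determinant. The complete proof is in Sections \ref{sec:proof} and
\ref{sec:omitted}, and it quotes no result from the literature.

The ingredients have a history. The approximating polynomial is Razborov's
\cite{Raz}, and comparing two independent copies is a standard symmetrization.
The closest earlier work for the last step is that of Potapov
\cite[Section 3]{Potapov}. In a study of the Fourier entropy-influence
conjecture, he estimates the mean weight of the support of a polynomial over
$\F_2$ using the same matrix, and we claim no priority for that step. The
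factorization of the matrix is of the kind used by Wilf \cite{Wilf} and
Lindstr\"om \cite{Lind}. Our contribution is to show that these elementary
facts already give the whole theorem of \cite{GMZ}, at every bias.

At $p_c=1/2$, with a constant jump, the question is known as the \emph{coin
problem}. Lower bounds for it were proved by Shaltiel and Viola \cite{SV} and by
Cohen, Ganor and Raz \cite{CGR}. Limaye, Sreenivasaiah, Srinivasan, Tripathi
and Venkitesh \cite{LSSTV} and, independently, Chattopadhyay, Hatami, Lovett
and Tal \cite{CHLT} treated it through polynomials over $\F_2$, by extending
Smolensky's dimension argument for majority \cite{Smo93}. Potukuchi
\cite{Potukuchi} carried their bounds over to biased coins by simulating such
coins with AND gates. We follow the same polynomial approach. The determinant
takes the place of the dimension argument, and the second copy takes the place
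of the simulation.

\subsection{The optimal exponent}

The determinant argument also works over extension fields of $\F_2$, where the
output gate costs no degree. This lowers the exponent from $d$ to $d-1$
(Theorem \ref{thm:opt}). At $p_c=1/2$, with a constant jump, this exponent was
known \cite{CGR,LSSTV}.

As an example, take a random 2-SAT formula on $n$ variables, containing each of
the $N=2n(n-1)$ clauses independently with probability $p$. By \cite{BBCKW},
for some constant $\lambda$ and all large $n$, the formula is satisfiable with
probability at least $0.9$ at $p=(1-\lambda n^{-1/3})/(2n)$ and at most $0.1$
at $p=(1+\lambda n^{-1/3})/(2n)$. Suppose a circuit of fixed depth $d\ge2$
decides satisfiability with error at most $0.1$ at both biases. Its mean then
jumps by at least $0.6$, so by Theorem \ref{thm:opt} its size is
$\exp(\Omega(n^{1/(3d-3)}))$, even with parity gates. The bound in \cite{GMZ}
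is $\exp(n^{1/(3d+9)-o(1)})$.

\subsection{Notation}

We write $\P_p$ for the law of $N$ independent $\mathrm{Bernoulli}(p)$ bits,
$\E_p$ for the corresponding expectation, and $|x|$ for the Hamming weight of
$x$. The symbol $\log$ denotes the logarithm to base $2$. Circuits have NOT
gates, and AND, OR and parity gates of unbounded fan-in. A circuit has size
$s\ge1$ and depth $d\ge1$ if, ignoring NOT gates, it has at most $s$ gates in
all and at most $d$ on any path. Counting inputs or NOT gates can only enlarge
$s$ and $d$, so the results also hold under those conventions.

\section{Main Result}

We use the notion of a sharp threshold from \cite[Definition 2.1]{GMZ}, without
the requirement made there that $\delta/\epsilon\to\infty$.

\begin{definition}
Let $p_c,\epsilon,\delta\in(0,1)$ with $(1+\epsilon)p_c\le1$. A function
$f:\{0,1\}^N\to\{0,1\}$ has a \emph{sharp threshold} at $p_c$, with window size
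$\epsilon$ and jump size $\delta$, if
\[
\left|\E_{(1+\epsilon)p_c}f-\E_{(1-\epsilon)p_c}f\right|\ge\delta .
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $N\ge8$, and let $\cC:\{0,1\}^N\to\{0,1\}$ be a circuit of size $s$ and
depth $d$ that has a sharp threshold at $p_c$, with window size $\epsilon$ and
jump size $\delta$. Then
\begin{equation}\label{eq:main}
\frac{\delta(1-p_c)}{\epsilon}\le16\ceil{\log(Ns)}^{d}.
\end{equation}
In particular, for $\beta:=\min\{p_c,1-p_c\}$, at least one of the following
holds.
\begin{itemize}
\item[(1)] The depth satisfies
\begin{equation}\label{eq:depth}
d\ge\frac{1}{2\log\log N}
\log\left[\frac{\delta(1-p_c)}{\epsilon\log(1/\beta)}\right]-3.
\end{equation}
\item[(2)] The size satisfies
\begin{equation}\label{eq:size}
s\ge\exp\left(\frac{\ln2}{3}
\left(\frac{\delta(1-p_c)}{\epsilon\log(1/\beta)}\right)^{1/(d+3)}\right).
\end{equation}
\end{itemize}
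\end{theorem}

\begin{remark}
The alternative between \eqref{eq:depth} and \eqref{eq:size} is the conclusion
of the main theorem of \cite{GMZ}, Theorem 2.2 there, with the constants
$c_1=1$ and $c_2=(\ln2)/3$. That theorem assumes $\beta=N^{-\Omega(1)}$ and
$\epsilon=o((1-p_c)/\log(1/\beta))$, and we need neither hypothesis. Inequality
\eqref{eq:main} also shows that the factor $\log(1/\beta)$ can be removed.
\end{remark}

\begin{remark}
An upper bound on the total influence could not give Theorem \ref{thm:main}
for circuits with parity gates. A single such gate can be sensitive to all $N$
bits at every input.
\end{remark}

\subsection{The optimal exponent}

The next statement is not needed for Theorem \ref{thm:main}. It is proved in
Section \ref{sec:opt}.

\begin{theorem}\label{thm:opt}
Under the assumptions of Theorem \ref{thm:main},
\[
\frac{\delta(1-p_c)}{\epsilon}\le16\ceil{\log(Ns)}^{d-1}.
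\]
\end{theorem}

\begin{remark}
Fix $d\ge2$. For small $\epsilon$ there are depth-$d$ circuits with
$Ns\le\exp(O(\epsilon^{-1/(d-1)}))$ whose mean is at most $0.1$ at bias
$(1-\epsilon)/2$ and at least $0.9$ at bias $(1+\epsilon)/2$
\cite{OW,Ama,LSSTV}. So at $p_c=1/2$, Theorem \ref{thm:opt} is tight up to a
factor depending only on $d$.
\end{remark}

\section{Proof of our main result, Theorem \ref{thm:main}}\label{sec:proof}

Put $\ell:=\ceil{\log(Ns)}$. The theorem follows from a bound on the slope
that holds at every bias.

\begin{lemma}\label{lem:slope}
For every circuit $\cC$ of size $s$ and depth $d$ on $N\ge8$ bits, and every
$p\in(0,1)$,
\[
p(1-p)\left|\ddp\E_p\cC\right|\le\ell^d+1.
\]
\end{lemma}

\subsection{Proof that Lemma \ref{lem:slope} implies Theorem \ref{thm:main}}

If $\epsilon>(1-p_c)/2$, the left side of \eqref{eq:main} is less than $2$.
Otherwise every $p$ in the window $[(1-\epsilon)p_c,(1+\epsilon)p_c]$ has
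$p\ge p_c/2$ and $1-p\ge(1-p_c)/2$. The mean value theorem and Lemma
\ref{lem:slope} then give
\[
\delta\le2\epsilon p_c\cdot\frac{4(\ell^d+1)}{p_c(1-p_c)}
\le\frac{16\,\epsilon\,\ell^d}{1-p_c}.
\]
This proves \eqref{eq:main}.

Now let $L:=3\log\max\{N,s\}$. Since $\ell\le L$, $16\le L^3$ and
$\log(1/\beta)\ge1$, inequality \eqref{eq:main} implies
\[
\frac{\delta(1-p_c)}{\epsilon\log(1/\beta)}\le L^{d+3}.
\]
If $s\ge N$, then $L=3\log s$, and this is \eqref{eq:size}. If $s<N$, then
$L=3\log N\le(\log N)^2$, and taking logarithms gives \eqref{eq:depth}. \qed

\subsection{Proof of Lemma \ref{lem:slope}}

We use two lemmas, both proved in Section \ref{sec:omitted}.

\begin{lemma}[Razborov's approximation]\label{lem:approx}
For every $p\in(0,1)$ there is a polynomial $P$ over $\F_2$ of degree at most
$\ell^d$ such that $\P_p(P\ne\cC)\le s2^{-\ell}$.
\end{lemma}

\begin{lemma}[Mean weight of the support]\label{lem:weight}
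Let $P$ be a polynomial of degree at most $D$ in $m\ge0$ variables over a field
of characteristic two, and let $A=\{x\in\{0,1\}^m:P(x)\ne0\}$. Then
\[
\Big|\sum_{a\in A}(2|a|-m)\Big|\le D|A|.
\]
\end{lemma}

Fix $p$. Let $X$ and $X'$ be independent with law $\P_p$, and put
$W:=|X|-|X'|$. Differentiating the weights $p^{|x|}(1-p)^{N-|x|}$ and using
$\E|X'|=Np$, we get
\begin{equation}\label{eq:cov}
p(1-p)\ddp\E_p\cC=\E\big[\cC(X)(|X|-Np)\big]=\E\big[\cC(X)W\big].
\end{equation}
Take $P$ from Lemma \ref{lem:approx}, and let $f$ be the indicator of
$\{P\ne0\}$. Since $|W|\le N$,
\begin{equation}\label{eq:err}
\big|\E[\cC(X)W]-\E[f(X)W]\big|\le Ns2^{-\ell}\le1.
\end{equation}

Now condition on the set $T$ of coordinates where $X$ and $X'$ differ, and on
their common values outside $T$. In each coordinate the outcomes $(1,0)$ and
$(0,1)$ are equally likely, so the restriction $Y$ of $X$ to $T$ is uniform on
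$\{0,1\}^T$. Moreover $W=2|Y|-|T|$, and $P(X)$ is a polynomial in $Y$ of degree
at most $\ell^d$. If $A\subseteq\{0,1\}^T$ is the support of this polynomial,
the conditional expectation of $f(X)W$ is
\[
2^{-|T|}\sum_{a\in A}(2|a|-|T|).
\]
By Lemma \ref{lem:weight} this has absolute value at most $\ell^d$. Hence
$|\E[f(X)W]|\le\ell^d$, and \eqref{eq:cov} and \eqref{eq:err} complete the
proof. \qed

\section{Omitted Proofs}\label{sec:omitted}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
Write each AND gate as an OR gate with negated inputs and output. Working up
from the variables, we attach a polynomial over $\F_2$ to every wire. A NOT
gate sends $y$ to $1+y$, and a parity gate adds its inputs. An OR gate sends
$y_1,\dots,y_r$ to
\begin{equation}\label{eq:or}
1+\prod_{j=1}^{\ell}\Big(1+\sum_{i=1}^r\xi_{ij}y_i\Big),
\end{equation}
where the $\xi_{ij}$ are fresh independent uniform bits. Only OR gates raise
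the degree, each by a factor of at most $\ell$. So the polynomial $P$ at the
output has degree at most $\ell^d$.

Fix an input $x$, and substitute in \eqref{eq:or} the true values at $x$ of the
gate's inputs. If they are all $0$, the result is $0$. Otherwise the $\ell$
sums are independent uniform bits, and the result is $1$ except with
probability $2^{-\ell}$. Thus, with probability at least $1-s2^{-\ell}$, every
OR gate gives the right result. In that case, by induction along the circuit,
every wire's polynomial takes the true value of that wire at $x$. Averaging
over $x\sim\P_p$, we can fix the $\xi_{ij}$ so that this holds outside a set of
inputs of $\P_p$-measure at most $s2^{-\ell}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weight}]
We may assume $A\ne\emptyset$. Identify points of the cube with subsets of
$\{1,\dots,m\}$, and write $x^a=\prod_{i\in a}x_i$. Consider the matrix
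\[
M_{a,b}=\sum_{x\in\{0,1\}^m}P(x)\,x^ax^b\qquad(a,b\in A).
\]
Only points $x\in A$ contribute to the sum. Hence $M=Z^{\mathsf T}\Delta Z$,
where $Z=(x^a)_{x,a\in A}$ and $\Delta$ is diagonal with entries $P(x)$,
$x\in A$. The entry $x^a$ is $1$ if $a\subseteq x$ and $0$ otherwise, so $Z$ is
triangular with unit diagonal when $A$ is listed by increasing weight.
Therefore $\det M=\prod_{x\in A}P(x)\ne0$. Some term in the expansion of
$\det M$ must be nonzero, so there is a permutation $\pi$ of $A$ with
$M_{a,\pi(a)}\ne0$ for all $a\in A$.

A monomial of degree less than $m$ misses a variable, so in characteristic two
it sums to zero over the cube. Thus $M_{a,b}\ne0$ forces $D+|a|+|b|\ge m$, and
\[
\sum_{a\in A}(2|a|-m)=\sum_{a\in A}\big(|a|+|\pi(a)|-m\big)\ge-D|A|.
\]
The same inequality for $P(1-x_1,\dots,1-x_m)$, whose support consists of the
complements of the sets in $A$, gives the upper bound.
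\end{proof}

\section{Proof of the optimal exponent, Theorem \ref{thm:opt}}\label{sec:opt}

Negating the output of $\cC$ does not affect the threshold, so by De Morgan's
laws we may assume that the output gate is a parity gate or an OR gate. Let
$P_1,\dots,P_r$ be the polynomials attached to its input wires in the proof of
Lemma \ref{lem:approx}. They have degree at most $\ell^{d-1}$, and they are
simultaneously correct outside a set of $\P_p$-measure at most $s2^{-\ell}$.

For a parity gate, put $P=\sum_iP_i$. For an OR gate, put $P=\sum_it_iP_i$,
over the field $\F_2(t_1,\dots,t_r)$ of rational functions in $r$
indeterminates. This polynomial is nonzero at $x\in\{0,1\}^N$ exactly when some
$P_i(x)$ equals $1$. In both cases $P$ has degree at most $\ell^{d-1}$, and the
indicator of $\{P\ne0\}$ differs from $\cC$ with probability at most
$s2^{-\ell}$. Lemma \ref{lem:weight} applies to this $P$, so the proofs of
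Lemma \ref{lem:slope} and of \eqref{eq:main} go through with $\ell^{d-1}$ in
place of $\ell^d$. \qed

\begin{thebibliography}{BBC{\textsuperscript{+}}01}

\bibitem[Ama09]{Ama}
K.~Amano. Bounds on the size of small depth circuits for approximating
majority. In \emph{ICALP}, 2009.

\bibitem[BBC{\textsuperscript{+}}01]{BBCKW}
B.~Bollob\'as, C.~Borgs, J.~T.~Chayes, J.~H.~Kim, and D.~B.~Wilson. The scaling
window of the 2-SAT transition. \emph{Random Structures \& Algorithms},
18:201--256, 2001.

\bibitem[Bop97]{Bop}
R.~B.~Boppana. The average sensitivity of bounded-depth circuits.
\emph{Information Processing Letters}, 63:257--261, 1997.

\bibitem[CGR14]{CGR}
G.~Cohen, A.~Ganor, and R.~Raz. Two sides of the coin problem. In
\emph{APPROX/RANDOM}, 2014.

\bibitem[CHLT19]{CHLT}
E.~Chattopadhyay, P.~Hatami, S.~Lovett, and A.~Tal. Pseudorandom generators
from the second Fourier level and applications to AC0 with parity gates. In
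\emph{ITCS}, 22:1--22:15, 2019.

\bibitem[FJS91]{FJS}
M.~L.~Furst, J.~C.~Jackson, and S.~W.~Smith. Improved learning of
$\mathrm{AC}^0$ functions. In \emph{COLT}, 1991.

\bibitem[GMZ23]{GMZ}
D.~Gamarnik, E.~Mossel, and I.~Zadik. Sharp thresholds imply circuit lower
bounds: from random 2-SAT to planted clique. arXiv:2311.04204, 2023.

\bibitem[H\aa s86]{Has}
J.~H\aa stad. Almost optimal lower bounds for small depth circuits. In
\emph{STOC}, 1986.

\bibitem[KS06]{KS}
G.~Kalai and S.~Safra. Threshold phenomena and influence: perspectives from
mathematics, computer science, and economics. In \emph{Computational Complexity
and Statistical Physics}. Oxford University Press, 2006.

\bibitem[Lin69]{Lind}
B.~Lindstr\"om. Determinants on semilattices. \emph{Proc. Amer. Math. Soc.},
20:207--208, 1969.

\bibitem[LMN93]{LMN}
N.~Linial, Y.~Mansour, and N.~Nisan. Constant depth circuits, Fourier
transform, and learnability. \emph{J. ACM}, 40:607--620, 1993.

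\bibitem[LSS{\textsuperscript{+}}18]{LSSTV}
N.~Limaye, K.~Sreenivasaiah, S.~Srinivasan, U.~Tripathi, and S.~Venkitesh. A
fixed-depth size-hierarchy theorem for $\mathrm{AC}^0[\oplus]$ via the coin
problem. arXiv:1809.04092, 2018.

\bibitem[OW07]{OW}
R.~O'Donnell and K.~Wimmer. Approximation by DNF: examples and counterexamples.
In \emph{ICALP}, 2007.

\bibitem[Pot19]{Potukuchi}
A.~Potukuchi. On the $\mathrm{AC}^0[\oplus]$ complexity of Andreev's problem.
arXiv:1907.07969, 2019.

\bibitem[Pot26]{Potapov}
V.~N.~Potapov. On the Fourier entropy-influence conjecture for Boolean
plateaued functions. arXiv:2609.21563, 2026.

\bibitem[Raz87]{Raz}
A.~A.~Razborov. Lower bounds on the size of bounded depth circuits over a
complete basis with logical addition. \emph{Mathematical Notes}, 41:333--338,
1987.

\bibitem[Smo87]{Smo87}
R.~Smolensky. Algebraic methods in the theory of lower bounds for Boolean
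circuit complexity. In \emph{STOC}, 1987.

\bibitem[Smo93]{Smo93}
R.~Smolensky. On representations by low-degree polynomials. In \emph{FOCS},
130--138, 1993.

\bibitem[SV10]{SV}
R.~Shaltiel and E.~Viola. Hardness amplification proofs require majority.
\emph{SIAM J. Comput.}, 39:3122--3154, 2010.

\bibitem[Wil68]{Wilf}
H.~S.~Wilf. Hadamard determinants, M\"obius functions, and the chromatic number
of a graph. \emph{Bull. Amer. Math. Soc.}, 74:960--964, 1968.

\end{thebibliography}

\end{document}
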